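\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Critical dimensions for random walks on cross-linked
random-walk chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean probability $P_d(x,t)$ of finding a diffusing particle
at the site $x$ of a lattice random-walk chain whose self-intersections
act as cross-links. For every $d\ge4$ we prove a scaling form that holds
down to the lattice spacing, together with matching stretched-Gaussian
upper and lower bounds. We then expand around the starting point. For
$d\ge5$, the hierarchy of critical dimensions $6,10,14,\ldots$, known for
a continuum chain without cross-links, is shown to hold at every order
and in the whole window $1\ll r=|x|\ll t^{1/4}$. In $d=4$ the continuum
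prediction fails: the first correction is multiplied by $4\ln r/\ln t$.
Four is therefore an additional critical dimension.
\end{abstract}

\maketitle

\section{Introduction}

The path of a random walk is among the simplest random fractals, and it
serves as a model of polymers and of porous rock \cite{BHK}. Diffusion
on it can be defined in two ways. On the {\it linear} chain the particle
ignores self-intersections. On the {\it cross-linked} chain, also called
the trace of the walk, it may change strands wherever the path meets
itself.

In both cases the basic observable is the probability $P_d(x,t)$,
averaged over chains, that the particle is at $x$ at time $t$. With
$r=|x|$ and $\xi\propto r/t^{1/4}$, its expected form for large $\xi$ is
\begin{equation}\label{stretched}
P_d(x,t)\approx\rho(x)\,t^{-1/2}\exp(-{\rm const}\times\xi^{4/3}),
\end{equation}
where $\rho(x)$, of order $r^{2-d}$, is the density of the chain. For
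small $\xi$, Dr\"ager, Russ and Bunde \cite{DRB} proposed a relative
correction of order $\xi^{d-2}$. Rabinovich, Roman, Havlin and Bunde
\cite{RRHB} showed that this exponent saturates at $4$ when $d>6$, and
that logarithms enter the expansion at $d=2,6,10,\ldots$. They treated
the linear chain in a Gaussian continuum approximation. There the motion
along the chain is independent of its shape, and $P_d$ reduces to a
single integral, the propagator of fractional diffusion of order $1/2$
\cite{SchW}.

Cross-links destroy this independence. Croydon \cite{C09}, for $d\ge5$,
and Croydon and Shiraishi \cite{CS}, for $d=4$, found the scaling limit
of the walker. Ref.~\cite{CS} also gives a local limit theorem in the
coordinate along the chain, and Ref.~\cite{CSW26} gives heat kernel
bounds on high-probability events in $d=4$. These results describe
typical chains. They do not determine $P_d(x,t)$, because a chain
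through a distant site $x$ is rare. Croydon, Shiraishi and Watanabe
\cite{CSW} proved two-sided bounds of the form (\ref{stretched}) for
loop-erased chains, which have no cross-links, in $d\ge5$. They proposed
the trace as a case for further study.

Here we solve that problem for all $d\ge4$, and we also obtain the
small-$\xi$ expansion on the cross-linked lattice chain. For $d\ge5$ the
hierarchy of Ref.~\cite{RRHB} survives. For $d=4$, the mean density at
$x$, divided by the mean density at the origin over the same chains,
equals
\begin{equation}\label{intro4}
1-\sqrt{\frac\pi8}\;\xi^2\left[\frac{4\ln r}{\ln t}+o(1)\right],
\qquad r\to\infty,\quad\xi\to0 .
\end{equation}
The continuum theory predicts $1$ in place of the bracket.

\section{Random walks on cross-linked random-walk chains}

Let $S_0=0,S_1,\ldots$ be a simple random walk on $\mathbb Z^d$,
$d\ge4$. Write $p_k(x)=\PP(S_k=x)$, $G(x)=\sum_kp_k(x)$ and
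$\nu=d/2-1$. The chain is the graph of sites and bonds used by $S$, each
bond being one unit resistor. Let $\mu_y$ be the degree of $y$ (zero off
the chain) and $R(y,z)$ the effective resistance. Let $R_n$ be the
resistance between $S_0$ and $S_n$ in the graph of the first $n$ steps.

The walker jumps at rate one along a uniformly chosen bond. Its
generator is $\mathcal L$, its law from $y$ is ${\rm P}_y$, and its
hitting time of $x$ is $\tau_x$. Its transition probability from $y$ to
$z$ is $\mu_zq_t(y,z)$. With $\av{\cdot}$ the average over chains,
\[
P_d(x,t)=\av{\mu_xq_t(0,x)},\qquad
\rho(x)=\av{\mu_x}\asymp(1+r)^{2-d}.
\]
Here $a\asymp b$ means $cb\le a\le Cb$, where $c,C$ denote positive
constants that may change from line to line, and $a\sim b$ means
$a/b\to1$.

A time $i$ is a {\it cut time} if $S[0,i]\cap S(i,\infty)=\emptyset$.
Let $T_k$ be the first cut time $\ge k$. Put $\psi(n)=\psi_d$ for
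$d\ge5$ and $\psi(n)=\psi_4[\ln(n+2)]^{-1/2}$ for $d=4$. We call a
sequence of random chains {\it regular at scale} $n\to\infty$ if, for
each $K$, in probability and uniformly in $i\le Kn$,
\begin{equation}\label{reg}
T_i-i=o(n\psi(n)),\quad R(0,S_i)=\psi(n)i+o(n\psi(n)),\quad
\mu(S[0,i])=mi+o(n).
\end{equation}
Resistances add across cut points, so (\ref{reg}) implies
$R(S_i,S_j)=\psi(n)|i-j|+o(n\psi(n))$. We use the following known fact:
for suitable $\psi_d,m>0$, the unconditioned chain is regular at scale
$n$, and $\av{R_n}\le Cn\psi(n)$. For $d\ge5$ see Ref.~\cite{C09}. For
$d=4$ see Theorem 1.2 and the cut-time gap lemma of Ref.~\cite{CS}; the
exact form of $\psi$ comes from Refs.~\cite{ShW,AOS}. The scales of the
problem are
\[
\ell=\left[\frac{2t}{m\psi(\sqrt t)}\right]^{1/2},\qquad
\kappa=\frac{\sqrt{2/\pi}}{m\ell},\qquad \xi=r\sqrt{d/\ell}.
\]

\step{The expansion.}
The density at the origin is itself random, so we expand before
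averaging. For any $f$ there is a unique $u=\mathcal If$ with
$\mathcal Lu=f$ and $u(0)=0$. Indeed, for a cut time $i$, the set
$S[0,i]$ is attached to the rest of the chain only at $S_i$, and the
maximum principle applies. Iterating
$q_t(0,\cdot)=q_t(0,0)+\mathcal I\partial_tq_t(0,\cdot)$ gives Taylor's
formula on the chain,
\begin{equation}\label{taylor}
q_t(0,x)=\sum_{i<j}\partial_t^iq_t(0,0)\,(\mathcal I^i1)(x)+q^{(j)},
\qquad q^{(j)}=\mathcal I^j[\partial_t^jq_t(0,\cdot)](x).
\end{equation}
Set $P_d^{(j)}=\av{\mu_xq^{(j)}}$. Thus $P_d^{(0)}=P_d$ and
$P_d^{(1)}=\av{\mu_x[q_t(0,x)-q_t(0,0)]}$. For $d>4j-2$ define
\[
F_{d,j}(\xi)=\int_0^\infty
\frac{u^{-\nu-1}e^{-1/(2u)}}{2^\nu\Gamma(\nu)}\,e_j(\xi^2u)\,du,\qquad
e_j(s)=e^{-s^2/2}-\sum_{i<j}\frac{(-s^2/2)^i}{i!}.
\]
The scaling function of Ref.~\cite{RRHB} is
$f_d=2^\nu\Gamma(\nu)\xi^2F_{d,0}$. For $j\ge1$, $e_j(s)$ has sign
$(-1)^j$ and size $\asymp\min(s^{2j},s^{2j-2})$. Using the variable $u$
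in the first case below, and $s=\xi^2u$ in the others, one recovers the
known behavior as $\xi\to0$:
\begin{equation}\label{F}
F_{d,j}(\xi)\sim\frac1{\Gamma(\nu)}\times
\begin{cases}
(-1/8)^j\,\Gamma(\nu-2j)\,\xi^{4j}/j!, & d>4j+2,\\
2(-1/8)^j\,\xi^{4j}\ln(1/\xi)/j!, & d=4j+2,\\
2^{-3\nu/2-1}\Gamma(-\nu/2)\,\xi^{d-2}, & 4j-2<d<4j+2.
\end{cases}
\end{equation}

\step{Results.}
Fix $K$. As $t\to\infty$, uniformly in $x$ with $\xi\le K$,
\begin{equation}\label{A}
P_d(x,t)\sim\rho(x)\,\kappa\,F_{d,0}(\xi),\qquad d\ge4 .
\end{equation}
If also $r\to\infty$, however slowly, then
\begin{align}
P_d^{(j)}(x,t)&\sim\rho(x)\,\kappa\,F_{d,j}(\xi),
\qquad d\ge5,\quad j\ge1,\quad d>4j-2,\label{B}\\
P_4^{(1)}(x,t)&=\rho(x)\,\kappa\,F_{4,1}(\xi)
\left[\frac{4\ln r}{\ln t}+o(1)\right].\label{C}
\end{align}
Finally, for $d\ge4$ and all $t\ge\max(1,r)$,
\begin{equation}\label{D}
c\,\frac{\rho(x)}{\ell}\,e^{-CN}\le P_d(x,t)\le
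C\,\frac{\rho(x)}{\ell}\,e^{-cN},\qquad
N=\left[\frac{r^4\psi(t/r)}{t}\right]^{1/3},
\end{equation}
with $N=0$ for $x=0$. Table~\ref{tab} lists the first cases of
(\ref{B}) and (\ref{C}). Equation (\ref{intro4}) is the ratio
$P_4/(P_4-P_4^{(1)})$.

The rest of this section proves these four statements. We use the local
central limit theorem and the Gaussian bounds for $p_k$ \cite{LL,Barlow}.
In particular, a set of $a$ sites is visited after time $n$ with
probability at most $Can^{-\nu}$, from any starting point. We also use
Khas'minskii's lemma: a sum of bounded nonnegative terms, whose expected
remainder given the past is always at most $a\ge1$, exceeds $u$ with
probability at most $Ce^{-cu/a}$.

\step{Bounds on the kernel.}
Let $\mathcal E(f)$ be the sum of $(\nabla f)^2$ over bonds. The
resistance inequality $|f(y)-f(z)|^2\le R(y,z)\mathcal E(f)$ and the
spectral theorem give, as in Ref.~\cite{BCK},
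\begin{equation}\label{smooth}
\begin{split}
|q_s(y,y')-q_s(y,z)|^2&\le R(y',z)\,q_s(y,y)/s,\\
|\partial_s^jq_s(y,z)|&\le C_js^{-j}\sqrt{q_{s/2}(y,y)q_{s/2}(z,z)} .
\end{split}
\end{equation}
Every finite set $A$ contains a site with $q_s(y,z)\le1/\mu(A)$. Hence
\begin{equation}\label{diag}
q_s(y,y)\le\frac2{\mu(A)}+\frac1s\max_{z\in A}R(y,z).
\end{equation}
Taking for $A$ a path of $\lceil\sqrt s\,\rceil$ sites shows that
$q_s(y,y)\le3s^{-1/2}$ on every chain.

There is an event $\Omega_t$, with $\PP(\Omega_t^c)\le C_pt^{-p}$ for
every $p$, on which
\begin{equation}\label{Omega}
q_{t/2}(y,y)\le\frac2t\int_0^{2t}q_s(y,y)\,ds\le\frac C\ell
\qquad\text{for all chain sites with }|y|\le t .
\end{equation}
For $d\ge5$ this holds on every chain and at every site. For $d=4$, cut
the walk into blocks of $b\le n$ steps. The triangle inequality for
resistance and Hoeffding's inequality give
\begin{equation}\label{hoeff}
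\PP\Big(\max_{i\le n}R_i>Cn\psi(b)+b\Big)\le e^{-cn\psi(b)^2/b}.
\end{equation}
Take $b=\lceil\sqrt n\,\rceil$. By Hoeffding's inequality again, the
numbers of distinct sites in the blocks add up to at least $2cn$. The
later walk visits a given block on average at most $Cb^{1/2}$ times, so
by Khas'minskii's lemma it does so at most $b^{3/4}$ times. Both
statements fail with probability at most $Ce^{-n^c}$. With that
exception, $S[0,n]$ has at least $cn$ sites, all within resistance
$Cn\psi(n)$ of its start.

Apply this to the walk after its first visit to $y$, for all
$|y|\le t$ and all $n\ge ct^{1/4}$. Then (\ref{diag}), with
$n\asymp\sqrt{s/\psi(t)}$, gives $q_s(y,y)\le C\sqrt{\psi(t)/s}$ for
$\sqrt t\le s\le2t$. Smaller $s$ contribute at most $6t^{1/4}$ to the
integral. This proves (\ref{Omega}). The contribution of $\Omega_t^c$
is negligible in (\ref{A})--(\ref{C}), and we omit it there.

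\step{Two consequences of regularity.}
Suppose the chain is regular at scale $\ell$. Then, in probability,
\begin{equation}\label{llt}
q_{ut}(0,S_i)=\kappa\left[u^{-1/2}e^{-i^2/(2u\ell^2)}+o(1)\right],
\end{equation}
locally uniformly in $u>0$ and $i/\ell\ge0$, together with all
$u$-derivatives. We follow Ref.~\cite{CS}. Croydon's theorem \cite{C18}
states that walks on networks converge in law under two conditions. The
rooted spaces, with their resistance metrics and measures, must converge
in the Gromov--Hausdorff-vague sense. The resistance from the root to
the complement of a ball must diverge with the radius, uniformly along
the sequence. By (\ref{reg}) both hold for $R/(\ell\psi(\ell))$ and
$\mu/(m\ell)$, and the limit is the half-line. The walker therefore
converges to reflecting Brownian motion. Equations (\ref{smooth}) and
(\ref{diag}) give equicontinuity of $\ell q$ and bound its higher time
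derivatives, which yields (\ref{llt}).

Next suppose the chain is regular at scale $n$. With probability tending
to one, for all $2n\le i\le Kn$,
\begin{equation}\label{delay}
{\rm P}_{S_i}\big(\text{the walker stays in }S[i-2n,i+2n]
\text{ for a time }c_0n^2\psi(n)\big)\ge c_0,
\end{equation}
where $c_0$ depends only on $d$. To see this, kill the walker at two cut
points whose indices lie between $n$ and $2n$ on either side of $i$. Put
$y=S_i$. The killed Green function satisfies $g(y,y)\ge n\psi(n)/3$,
$g(y,z)\ge g(y,y)-R(y,z)$, and $g\le5n\psi(n)$ everywhere. The mean
lifetime is thus at least $cn^2\psi(n)$ from $y$ and at most
$Cn^2\psi(n)$ from any site. The Markov property gives (\ref{delay}).

\step{The next cut time.}
For $0<p<\nu$ and $k\ge1$, whatever the first $k$ steps,
\begin{equation}\label{cut}
\av{T_k^p\mid S_0,\ldots,S_k}\le C_pk^p .
\end{equation}
Fix large integers $\Lambda,k_0$ and put $n_0=\max(k,k_0)$. Let
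$n_{i+1}$ be the first $n\ge3\Lambda n_i$ at which the finite path
$S[0,n]$ has no cut time in $[\Lambda n_i,2\Lambda n_i]$. If
$n_{i+1}=\infty$, then $T_k\le2\Lambda n_i$.

Condition on the path up to $n_i$. For $u\ge\Lambda$, the tail
$S[un_i,\infty)$ meets $S[0,n_i]$ with probability at most $Cu^{-\nu}$.
For $u\ge3\Lambda$, it meets $S[n_i,2\Lambda n_i]$ with probability at
most $C\Lambda u^{-\nu}$. This last probability also tends to zero as
$n_i\to\infty$, by regularity of the walk after $n_i$. For the same
reason that walk has a cut time in $[\Lambda n_i,2\Lambda n_i]$ with
probability tending to one.

Hence $n_{i+1}<\infty$ has probability at most $C\Lambda^{-\nu}+o(1)$,
and $un_i<n_{i+1}<\infty$ requires one of the two meetings. Integrating
over $u$, with dominated convergence, we obtain
\[
\av{(n_{i+1}/n_i)^p;\,n_{i+1}<\infty\mid S_0,\ldots,S_{n_i}}
\le C\Lambda^{p-\nu}+o(1)\le\tfrac12
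\]
once $\Lambda$, and then $k_0$, are large. Summing over $i$ proves
(\ref{cut}).

\step{Chains through a given site.}
Let $w_k\in\{0,1,2\}$ count how many of the two steps adjacent to time
$k$ use a bond for the first time. Then
$\mu_x=\sum_kw_k{\bf 1}_{\{S_k=x\}}$, and $\av{w_k}\to m$. Denoting by
the subscript $k,x$ the conditioning on $S_k=x$, we have
\begin{equation}\label{sum}
P_d^{(j)}(x,t)=\sum_kp_k(x)\,\av{w_kq^{(j)}}_{k,x}.
\end{equation}

Let $r\to\infty$ with $r^2\le Ck$ and $p_k(x)>0$, so that
$p_k(x)\asymp k^{-d/2}$. If a fixed fraction of the first $k$ increments
is ignored, the others have a bounded density with respect to their
unconditioned law. We refer to this as the {\it density bound}. Say that
the loop is {\it open}, and call this event $O$, if
$S[0,k/3]\cap S[2k/3,\infty)=\emptyset$.

On $O$ the chain is regular at every scale $n\ge ck$. Indeed, the
density bound makes $S[0,2k/3]$ and $S[k/3,\infty)$ separately regular.
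On $O$, every self-intersection lies within one of these pieces. Each
piece has cut times just before and just after $k/2$. Therefore the cut
times of the first piece before $k/2$, and those of the second after
$k/2$, are cut times of the whole chain. Resistances and masses now add,
and $k|\psi(k)-\psi(n)|=o(n\psi(n))$.

We claim that
\begin{equation}\label{open}
\PP_{k,x}(O)=\theta_k+o(1),\qquad\av{w_k;O}_{k,x}=m\theta_k+o(1),
\end{equation}
where $\theta_k=1$ for $d\ge5$ and $\theta_k=\min(1,\ln r^2/\ln k)$ for
$d=4$. Put $W_i=S_{k+i}$. The weight $w_k$ is determined by $W[-a,1]$
unless $S_i=x$ for some $i\le k-a$. This exception has probability at
most $C[1/a+G(x)]$, so we may treat $w_k$ as a function of finitely many
steps of $W$. The law of those steps tends to the unconditioned law.
For $d\ge5$, the density bound gives
$\PP_{k,x}(O^c)\le C\sum_i(i+1)p_i(x)\le Cr^{4-d}$, and (\ref{open})
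follows.

\step{Open loops in four dimensions.}
First let $W$ be a two-sided walk with $W_0=x$, {\it independent} of
$S$. We show that, as $n\to\infty$,
\begin{equation}\label{avoid}
\PP\big(S[0,\infty)\cap W[-n,n]=\emptyset\big)=\theta_n+o(1),
\end{equation}
also conditionally on a fixed finite number of steps of $W$ around time
zero. As in Lawler's work on intersections \cite{Lawler}, the idea is
that the Green potential of a path is almost constant on the path.

Let $\gamma=4/\pi^2$ and $Y_n=\sum_{i<n}G(S_i)$. Khas'minskii's lemma
gives $\|Y_n\|_p\le C_p\ln n$. The function $f(y)=\gamma\ln(1+|y|^2)$
has one-step drift $G(y)+O((1+|y|)^{-3})$, and squared increments at
most $CG(y)$. Thus $f(S_n)-Y_n$ is a martingale with quadratic variation
at most $CY_n$, plus a term with bounded moments. Since
$\|f(S_n)-\gamma\ln n\|_p\le C_p$, Burkholder's inequality yields
\[
\|Y_n-\gamma\ln n\|_p\le C_p\sqrt{\ln n}.
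\]

Put $h(y)=(2\gamma\ln n)^{-1}\sum_{|i|\le n}G(y-W_i)$. The local central
limit theorem gives $\av{h(0)}=1-\theta_n+o(1)$. The function $h$ is
harmonic off $W[-n,n]$ and vanishes at infinity. So
$\av{h(0)}=\av{h(S_\sigma);\sigma<\infty}$, where $\sigma$ is the
hitting time of that set. With $b_i=(|h(W_i)-1|-\epsilon)_+$,
\[
\big|\av{h(0)}-\PP(\sigma<\infty)\big|\le\epsilon+\sum_i\av{G(W_i)b_i}
\le\epsilon+C\sum_{|i|\le n}\frac{\|b_i\|_3}{1+|i|},
\]
because $\|G(W_i)\|_{3/2}\le C/(1+|i|)$. The estimate for $Y_n$ with
$p=12$ gives $\|b_i\|_3\le C_\epsilon(\ln n)^{-2}$ for
$|i|\le n-n/\ln n$. For the other $i$, $\|b_i\|_3\le C$. The sum tends
to zero, which proves (\ref{avoid}). Conditioning on finitely many steps
changes $\av{h(0)}$ by $o(1)$ and the errors by constant factors.

Now let $b=\lfloor k/\ln k\rfloor$ and
$\mathcal C=\{S[0,b]\cap W[-b,b]\ne\emptyset\}\subset O^c$. For
independent walks, (\ref{avoid}) with $n=b/\ln k$ bounds
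$\PP(\mathcal C)$ from below, and with $n=k\ln k$ it bounds $\PP(O^c)$
from above. The discarded tails cost $O(1/\ln k)$, so both probabilities
are $1-\theta_k+o(1)$. By the density bound,
$\PP_{k,x}(O^c\setminus\mathcal C)\to0$. Under $\PP_{k,x}$, the pair
$S[0,b]$, $W[-b,b]$ has density $p_{k-2b}(W_{-b}-S_b)/p_k(x)$ with
respect to independent walks, and this tends to one in probability.
This proves (\ref{open}). It also shows that, with probability tending
to one,
\begin{equation}\label{closed}
\text{either $O$ occurs, or}\quad R(0,x)\le2b=o(k\psi(k)).
\end{equation}

\step{Size of the remainders.}
Let $x=S_k$, $T=T_k$, $o=S_T$ and $s=k/\ell$. Summation by parts gives
$\mathcal If(x)=\sum_y\mu_yv_x(y)f(y)$, where
\begin{equation}\label{v}
v_x(y)=\tfrac12\,[R(x,y)-R(0,y)+R(0,o)-R(x,o)]
\end{equation}
is the potential of a unit current from $0$ to $x$. It vanishes outside
$S[0,T]$, and $|v_x|\le R(0,x)\le k$. For every $z\in S[0,T]$, $v_z$
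also vanishes outside this set, and $|v_z|\le T$.

Let $d\ge5$ and $j\ge1$. By (\ref{smooth}), both $q^{(j)}$ and the
$j$th term of (\ref{taylor}) are bounded by
$C\ell^{-1}s(T/\ell)^{2j-1}$. For $j\ge2$, $q^{(j)}$ is the difference
of $q^{(j-1)}$ and the $(j-1)$th term. Hence
$|q^{(j)}|\le C\ell^{-1}s(T/\ell)^p$ for every $p\in[2j-3,2j-1]$. For
$j=1$ we have $|q^{(1)}|\le C\ell^{-1}\min(1,sT/\ell)$. When $d>4j-2$,
(\ref{cut}) therefore gives, for some $\delta>0$ and all $k$,
\begin{equation}\label{dom}
\av{|q^{(j)}|^{1+\delta}}_{k,x}^{1/(1+\delta)}
\le C\ell^{-1}\min(s^\beta,s^{2j-2}),\qquad
\beta=\min(2j,\nu+\tfrac14).
\end{equation}

Let $d=4$ and $j=1$, and put $\varrho=R_k/(\ell\psi(\ell))$. On
$\Omega_t$, (\ref{smooth}) gives
$|q^{(1)}|\le C\ell^{-1}\min(1,\sqrt\varrho)$. If $T\le\ell$, (\ref{v})
also gives $|q^{(1)}|\le C\ell^{-1}\varrho\,T/\ell$. In either case
$|q^{(1)}|\le C\ell^{-1}(\varrho+\sqrt\varrho)(T/\ell)^{7/8}$.

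Apply (\ref{cut}), and bound $R_k$ by the resistances of the two halves
of the path. Given one half, the event $S_k=x$ has probability at most
$Ck^{-2}$. Since $k\psi(k)\le Cs^{3/4}\ell\psi(\ell)$ for $s\le1$, we
find
\begin{equation}\label{dom4}
\av{|q^{(1)}|;\,S_k=x,\,\Omega_t}\le C\ell^{-1}k^{-2}\min(s^{5/4},1).
\end{equation}
For $j=0$ and any $d\ge4$ we simply use $q_t(0,x)\le C/\ell$ on
$\Omega_t$.

\step{Proof of (\ref{A})--(\ref{C}).}
For fixed $x$, (\ref{A}) follows from (\ref{llt}) and (\ref{Omega}) by
bounded convergence. So let $r\to\infty$. Insert the preceding bounds
and the Gaussian bound for $p_k$ in (\ref{sum}). They show that $k$ may
be restricted to
\[
[\epsilon r^2,r^2/\epsilon]\ \ (\nu>2j),\qquad
[\epsilon r^2,\ell/\epsilon]\ \ (\nu=2j),\qquad
[\epsilon\ell,\ell/\epsilon]\ \ (\nu<2j).
\]
The error, divided by $\rho\kappa|F_{d,j}|$, tends to zero with
$\epsilon$, uniformly for $\xi\le K$. In the third case this uses
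$\beta>\nu>2j-2$. The integral defining $F_{d,j}$ can be truncated in
the same way.

In the retained ranges $r^2\le Ck$ and $k\le C\ell$. We claim that,
uniformly there,
\begin{equation}\label{term}
\av{w_kq^{(j)}}_{k,x}=m\kappa\,e_j(s)\,[\theta_k+o(1)].
\end{equation}
By passing to subsequences we may assume that $s$ converges. On $O$ the
chain is regular at the scales $k$ and $\ell$. For $d=4$, (\ref{llt})
immediately gives $q^{(j)}\sim\kappa e_j(s)$ in probability on $O$,
since either $j=0$, or $j=1$ and $s\asymp1$.

For $d\ge5$, (\ref{v}) gives $v_{S_a}(S_b)=\psi_d(a-b)_++o(k)$ for
$a,b\le T=k+o(k)$. By induction,
$(\mathcal I^i1)(S_a)=(m\psi_da^2)^i/(2i)!+o(k^{2i})$. Differentiating
(\ref{llt}) gives
$\partial_t^iq_t(0,0)\sim\kappa(-4t)^{-i}(2i)!/i!$. The $i$th term of
(\ref{taylor}) is therefore asymptotic to $\kappa(-s^2/2)^i/i!$.

If $s$ has a positive limit, subtracting these terms from (\ref{llt})
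gives $q^{(j)}\sim\kappa e_j(s)$. If $s\to0$, then
$\partial_t^jq_t(0,\cdot)\sim\partial_t^jq_t(0,0)$ uniformly on
$S[0,T]$, where $\mathcal I$ has norm $O(k^2)$. Hence
$q^{(j)}\sim\kappa(-s^2/2)^j/j!\sim\kappa e_j(s)$ again.

The variable $q^{(j)}/(\kappa e_j(s))$ is uniformly integrable, by
(\ref{dom}) or (\ref{Omega}), because $\beta=2j$ whenever $s$ can tend
to zero. The event $O^c$ has vanishing probability unless $d=4$ and
$j=1$. In that case $s\asymp1$, and (\ref{closed}) and (\ref{smooth})
give $q^{(1)}=o(\kappa)$ in probability on $O^c$. Together with
(\ref{open}), this proves (\ref{term}).

Now insert (\ref{term}) and the local central limit theorem in
(\ref{sum}), and substitute $k=dr^2u$. The sum of
$p_k(x)m\kappa e_j(s)$ becomes $mG(x)\kappa F_{d,j}(\xi)$. The same
computation with $q^{(j)}$ replaced by $1$ gives $\rho(x)\sim mG(x)$.
For $d=4$ and $j=1$ we have $k\asymp\ell$, so
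$\theta_k=4\ln r/\ln t+o(1)$. In all other cases $\theta_k\to1$. This
proves (\ref{A})--(\ref{C}).

\step{The upper bound in (\ref{D}).}
Let $U=\max_{y\in\{0,x\}}t^{-1}\int_0^{2t}q_u(y,y)\,du$. By
(\ref{smooth}), $q_t(0,x)\le CU$, and $|\partial_uq_u(0,x)|\le CU/t$ on
$[t,2t]$. Therefore
\[
c\,t\,q_t(0,x)^2/U\le\int_0^{2t}q_u(0,x)\,du
\le tU\,{\rm P}_0(\tau_x\le2t).
\]
Let $\hat\PP$ be the law of the chain conditioned to visit $x$. By
(\ref{Omega}), and since $U\le Ct^{-1/2}$ always, $U^2$ has
$\hat\PP$-mean at most $C\ell^{-2}$. By the Cauchy--Schwarz inequality
it suffices to show that
\begin{equation}\label{goal}
{\rm P}_0(\tau_x\le2t)\ \text{ has $\hat\PP$-mean at most }\ Ce^{-cN}.
\end{equation}
We may assume that $N$ is large. The difficulty is that the walker can
use the strands of the chain in any order. We therefore show that
{\it every} path towards $x$ crosses many boxes that delay it.

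For an integer $L$ and $z\in\mathbb Z^d$, let
$B_z^a=\{y:\|y-Lz\|_\infty\le aL\}$. Call $z$ {\it good} if, from each
chain site in $B_z^1$, the walker stays in $B_z^2$ for a time
$\delta L^4\psi(L)$ with probability at least $c_0$. An
{\it excursion} at $z$ is a piece of $S$ that starts on entering $B_z^3$
and ends on leaving $B_z^4$. Call it {\it proper} if its own trace has
the delay property just described and has capacity at most
$\eta L^{d-2}$. If all excursions at $z$ are proper, and they are
pairwise disjoint inside $B_z^2$, then $z$ is good.

Given $\eta>0$, an unconditioned excursion from any entrance point is
proper with probability at least $1-\eta$, provided $\delta$ is small
and $L\ge L_0$. Indeed, with probability close to one it lasts at most
$\Lambda L^2$ steps, for large $\Lambda$. It also moves less than $L$
during any $2n$ steps, if $n=\lfloor\delta'L^2\rfloor$ and $\delta'$ is
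small. Then (\ref{delay}) applies. Its capacity is at most its number of
sites, which suffices for $d\ge5$. For $d=4$, the capacity of $n$ steps
is $o(n)$ in probability \cite{JO}.

To control all paths we use a dyadic coarse-graining, in the manner of
Goswami, Rodriguez and Severo \cite{GRS}. Put
$g_i=\lceil20\cdot2^{2i/3}\rceil$, $a_0=0$ and $a_{i+1}=2a_i+g_i$, so
that $a_i\le C2^i$. An $i$-path is a lattice path stopped when its
sup-distance from its start first equals $a_i$. An $(i+1)$-path contains
two $i$-paths at distance at least $g_i$ from each other. One is its
initial segment; the other starts at its last visit to distance
$a_i+g_i$.

Iterating, an $n$-path from $0$ contains a set $Z$ of $M=2^n$ points.
The number of possible sets is at most
$\prod_{i<n}(C2^i)^{d2^{n-i-1}}\le e^{C_1M}$. Their points are at least
$20$ apart, and for $z\in Z$,
\begin{equation}\label{sparse}
\sum_{z'\in Z\setminus\{z\}}\|z-z'\|_\infty^{2-d}
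\le\sum_i2^ig_i^{-2}\le C .
\end{equation}
Choose the largest $n$ with $\sqrt d\,(a_n+5)L\le r/2$. Then
$M\asymp r/L$, and all boxes lie within distance $r/2$ of the origin.

Fix $Z$ and discard its point $0$. Under $\hat\PP$, the chain is the
Doob transform of $S$ by $G(\cdot-x)$ until it visits $x$, and is
unconditioned afterwards. On the boxes, $G(\cdot-x)\asymp r^{2-d}$. The
conditional law of each excursion thus has a bounded density with
respect to the unconditioned one. For the same reason, and by
(\ref{sparse}), the expected number of future excursions at points of
$Z$ is always at most $C+CM(L/r)^{d-2}\le C$. By Khas'minskii's lemma
there is an integer $J$ such that the total number exceeds $JM$ with
probability at most $Ce^{-(C_1+1)M}$.

Say that an excursion {\it fails} in either of two cases:
(i) it is not proper; (ii) it has fewer than $4J$ predecessors at its
box, all proper, and meets one of them inside $B_z^2$. A subset
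$A\subset B_z^2$ is hit from the entrance point with probability at most
$CL^{2-d}{\rm cap}(A)$. Given the past, a failure therefore has
probability at most $CJ\eta$. For small $\eta$, the probability of $M/4$
failures among the first $JM$ excursions is at most
$2^{JM}(CJ\eta)^{M/4}\le e^{-(C_1+1)M}$.

Outside these two events, at most $M/4$ boxes have more than $4J$
excursions and at most $M/4$ have a failure. Summing over $Z$, we find
that with $\hat\PP$-probability at least $1-Ce^{-M}$, every set $Z$
contains at least $M/2-1$ good points.

On such a chain, consider the successive time intervals that begin when
the walker is in $B_z^1$ for some good $z$, and end when it leaves
$B_z^2$. Before $\tau_x$ the walker's coarse position
$\lfloor y/L\rfloor$ runs through an $n$-path. Each interval accounts
for at most one point of the corresponding $Z$, so at least $M/2-2$
intervals are completed. Given the past, each lasts at least
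$\delta L^4\psi(L)$ with probability at least $c_0$. A binomial
estimate, as in the chaining argument of Barlow and Bass \cite{BB},
gives
\[
{\rm P}_0\big(\tau_x\le c\,\delta ML^4\psi(L)\big)\le Ce^{-cM}.
\]
The definition of $N$ implies
\begin{equation}\label{tN}
r/N\ge c,\qquad t\asymp N(r/N)^4\psi(r/N).
\end{equation}
Take $L=\lceil Ar/N\rceil$ with $A$ a large constant. Then $L\ge L_0$,
$c\,\delta ML^4\psi(L)\ge2t$ and $M\asymp N$. This proves (\ref{goal}).

\step{The lower bound in (\ref{D}).}
If $N$ is bounded, so is $\xi$. The bound then follows from (\ref{A})
for large $t$, and from positivity and continuity for bounded $t$. Let
$N$ be large, and now put $L=r/N$ and $k=\lceil C_2rL\rceil\asymp NL^2$,
with $C_2$ so large that $k\ge4dr$.

By the Gaussian lower bound, $S$ visits $x$ by time $k$ with probability
at least $cr^{2-d}e^{-CN}$. Let $H$ be the graph traced up to the first
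visit, and $R_H$ its resistance between $0$ and $x$. With at least half
that probability we also have $R_H\le Ck\psi(L)$. For bounded $L$ this
is automatic. For large $L$, (\ref{hoeff}) with $b=\lceil L\rceil$ has
error $e^{-cr\psi(L)^2}$, which is negligible because $r\psi(L)^2$
dominates both $N=r/L$ and $\ln r$.

Let $S'$ be the continuation of the walk, and $n=\Lambda k$ with
$\Lambda$ a large constant. With conditional probability at least $1/2$,
$S'[n,\infty)$ avoids $H$, and $S'$ satisfies (\ref{reg}), to a fixed
small accuracy, and (\ref{delay}). Fix such a chain. Choose cut times of
$S'$ in $[n,2n]$ and $[3n,4n]$. Let $\phi$ equal $1$ before the first,
equal $0$ after the second, and be harmonic in between. Then
$\mathcal E(\phi)\le C/(k\psi(k))$ and $\sum_y\mu_y\phi_y^2\le Ck$.

The function $u_y={\rm E}_ye^{-\lambda\tau_x}$ is positive, with $u_x=1$
and $\mathcal Lu\le\lambda u$. Expanding the square gives the
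ground-state identity
\[
\sum_{{\rm bonds}\ yz}u_yu_z
\left(\frac{\phi_y}{u_y}-\frac{\phi_z}{u_z}\right)^2
=\mathcal E(\phi)+\sum_y\mu_y\phi_y^2\,\frac{\mathcal Lu_y}{u_y}.
\]
On $H$ we have $\phi=1$, and $(a-b)^2/(ab)\ge(\ln a-\ln b)^2$. The
resistance inequality, applied to $\ln u$ on $H$, yields
\[
(\ln u_0)^2\le R_H\,[\mathcal E(\phi)+C\lambda k]
\le C\frac{\psi(L)}{\psi(k)}+C\lambda k^2\psi(L)\le CN+C\lambda Nt .
\]
Here we used (\ref{tN}) and $\psi(L)/\psi(k)\le C\sqrt{\ln N}$. Taking
$\lambda=AN/t$ with $A$ large, we obtain
\[
{\rm P}_0(\tau_x\le t)\ge u_0-e^{-\lambda t}
\ge e^{-C\sqrt A\,N}-e^{-AN}\ge e^{-C'N}.
\]

To leave $H\cup S'[0,8n]$, a walker from $x$ must pass a cut point with
index in $[5n,6n]$. Since $n^2\psi(n)\ge cNt/\sqrt{\ln N}$,
(\ref{delay}) keeps it in this set until time $t/2$ with probability at
least $c_0$. The set has mass at most $Ck$, so the Cauchy--Schwarz
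inequality gives $q_t(x,x)\ge c/k\ge c/(N\ell)$. As $q_u(x,x)$ decreases
in $u$,
\[
q_t(0,x)\ge{\rm P}_0(\tau_x\le t)\,q_t(x,x)\ge c\,\ell^{-1}e^{-CN}.
\]
The chains considered have probability at least $cr^{2-d}e^{-CN}$, and
the proof of (\ref{D}) is complete.

\section{Conclusions}

On the cross-linked lattice chain, the mean probability density follows
the scaling function of Ref.~\cite{RRHB} in every dimension $d\ge4$,
once resistance and mass per step are renormalized. The stretched
Gaussian (\ref{stretched}) holds, in the sense of two-sided bounds, for
$d\ge5$ and $t\ge r$. In four dimensions it becomes
\[
P_4(x,t)\approx\frac{\rho(x)}{t^{1/2}(\ln t)^{1/4}}
\exp\left[-{\rm const}\times
\left(\frac{r^4}{t\sqrt{\ln(2+t/r)}}\right)^{1/3}\right].
\]

For $d\ge5$, the $j$th remainder of the expansion has the critical
dimension $d_c=4j+2$. It is of order $\xi^{d-2}$ for $4j-2<d<d_c$, of
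order $\xi^{4j}\ln(1/\xi)$ at $d_c$, and of order $\xi^{4j}$ above. This
holds however slowly $r$ grows with $t$. In $d=4$ the first correction
comes from chains that return to $x$ after about $\ell$ steps. Only a
fraction $4\ln r/\ln t$ of these loops escapes being short-circuited by
a cross-link near the origin. This fraction can be written as
$1-4\ln(1/\xi)/\ln t+o(1)$, so a logarithm of $\xi$ appears in a
dimension that is not critical for the linear chain.

The results have three limitations. The corrections (\ref{B}) and
(\ref{C}) refer to the remainders of (\ref{taylor}), in which the
behavior at the origin is subtracted chain by chain. The constants in
the two exponents of (\ref{D}) are not shown to agree. Finally, the
method does not cover $d=3$, where loops persist on all scales.

\begin{table}[h]
\caption{Leading behavior of the first two remainders for $r\to\infty$
and $\xi\to0$, from Eqs.~(\ref{F}), (\ref{B}) and (\ref{C}). Here
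$A_d=2^{-3\nu/2-1}\Gamma(-\nu/2)/\Gamma(\nu)$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$d$ & $P_d^{(1)}/(\rho\kappa)$ & $P_d^{(2)}/(\rho\kappa)$\\ \hline
4 & $-\sqrt{\pi/8}\,\xi^2\,[4\ln r/\ln t+o(1)]$ & \\
5 & $A_5\,\xi^3$ & \\
6 & $-\frac14\xi^4\ln(1/\xi)$ & \\
7, 8, 9 & $-\xi^4/[2(d-4)(d-6)]$ & $A_d\,\xi^{d-2}$\\
10 & $-\xi^4/48$ & $\frac1{384}\xi^8\ln(1/\xi)$\\
$\ge11$ & $-\xi^4/[2(d-4)(d-6)]$ &
$\Gamma(\nu-4)\,\xi^8/[128\,\Gamma(\nu)]$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
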